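\documentclass[12pt,notitlepage]{amsart}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{dfn}{Definition}
\newtheorem*{main}{Main Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\fii}{\varphi}
\newcommand{\res}{\mathrm{Res}}
\newcommand{\elim}{\mathrm{Elim}}
\newcommand{\choo}{\mathrm{Ch}}
\newcommand{\conv}{\mathrm{Conv}}
\newcommand{\wid}{\mathrm{wd}}

\begin{document}
\title{Toric Perturbations via Stein Factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, in every characteristic, of a corrected form of Rojas's
main theorem on toric generalized characteristic polynomials. The proof uses
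only the degree of the toric resultant, basic dimension theory, and Stein
factorization. A correction is unavoidable: examples in three variables show
that the perturbation built from an irreducible fill can vanish identically,
and that there may be no perturbation reaching every irreducible component of
the zero set. We prove all the other assertions whenever the perturbation is
defined, and show that it always reaches every connected component. For
full-dimensional supports, a generic perturbation also reaches every
irreducible component meeting the torus.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}
Resultants reduce the solution of a square polynomial system to the
factorization of one polynomial, as long as that polynomial is not zero. When
excess components make it zero, one can perturb the system and keep the lowest
order term of the perturbed resultant. This is the idea of Canny's {\bf
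generalized characteristic polynomial} \cite{gcp}, which Rojas carried over to
sparse systems in \cite{tgcp}. Our aim is a short proof of the Main Theorem of
\cite{tgcp}.

That theorem is false as printed, in two respects, so we cannot prove it word
for word. We prove the rest of it, in greater generality, and we disprove and
repair the two faulty claims.

Fix an algebraically closed field $K$ and let $T:=(K^*)^n$. Let
$E:=(E_1,\ldots,E_n)$ be a tuple of finite subsets of $\Z^n$ with mixed volume
$\cM(E)>0$, and let $A\subset\Z^n$ be finite with $|A|\geq 2$. Write $V$ for
the vector space of $n\times n$ systems with support contained in $E$, and $X$
for the projective toric variety of $\conv(A)+\sum_i\conv(E_i)$. The monomial
maps $x\mapsto[x^e\mid e\in E_i]$ and $x\mapsto[x^e\mid e\in A]$ extend from
$T$ to morphisms
\[ \fii_i:X\to\Pro^{|E_i|-1}_K,\qquad \fii:X\to\Pro^{|A|-1}_K \]
(see \cite[Sec.\ 3.4]{toric}). The {\bf zero set} $Z(G)\subseteq X$ of a system
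$G=(\sum_{e\in E_i}c_{i,e}x^e\mid 1\leq i\leq n)$ consists of the $\zeta$ with
$\sum_e c_{i,e}\,\fii_i(\zeta)_e=0$ for all $i$. This is the support of the
toric cycle used in \cite{tgcp}. Finally, for indeterminates
$u=(u_e\mid e\in A)$, put
\[ g:=\sum_{e\in A}u_ex^e,\qquad
   \ell_\zeta(u):=\sum_{e\in A}\fii(\zeta)_e\,u_e . \]
The nonzero linear form $\ell_\zeta$ is defined up to a scalar.

\begin{dfn}
\label{dfn:main}
Let $F,F^*\in V$, and let $\res$ be the toric resultant of $(E,A)$, recalled in
section \ref{sec:proof}. Set
\[ \choo_A(u):=\res(F,g),\qquad \cH(u;s):=\res(F-sF^*,g). \]
If $\cH\not\equiv0$, the {\bf toric perturbation} $\cF_A(u)$ is the
coefficient of the lowest power of $s$ occurring in $\cH$. A {\bf limit root}
is a point $\zeta\in X$ such that $(\zeta,0)$ lies in the Zariski closure
$C\subseteq X\times K$ of
\[ C^\circ:=\{(\xi,s)\mid s\neq0,\ \xi\in Z(F-sF^*)\}. \]
\end{dfn}

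Every limit root lies in $Z:=Z(F)$, since the condition $\xi\in Z(F-sF^*)$ is
closed.

\begin{main}
Let $F,F^*\in V$ be any systems for which $\cF_A$ is defined, that is,
$\cH\not\equiv0$. Then $\cF_A$ is homogeneous of degree $\cM(E)$, and the
following hold.
\begin{enumerate}
\addtocounter{enumi}{-1}
\item $\cH(u;0)=\choo_A(u)$, and $\choo_A\equiv0$ if and only if $\fii(Z)$ has
positive dimension.
\item For each isolated point $\zeta$ of $Z$, the form $\ell_\zeta$ divides
$\cF_A$.
\item The linear factors of $\cF_A$ are, up to scalars, exactly the forms
$\ell_\zeta$ with $\zeta$ a limit root. In particular, each comes from a root
of $F$ in $X$.
\item $\cF_A$ is a product of linear forms, and each {\bf connected} component
of $Z$ contains a point $\zeta$ for which $\ell_\zeta$ divides $\cF_A$.
\end{enumerate}
\end{main}

The statement in \cite{tgcp} makes two further claims. First, it takes $F^*$ to
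be the system with all coefficients $1$ on an irreducible fill of $E$ (see
section \ref{sub:fill}), and asserts that $\cF_A$ then exists. It need not.
Section \ref{sec:fill} determines which $F^*$ work for all $F$, and shows that
generic coefficients on any fill will do. Second, its assertion (3) promises a
root in every positive-dimensional {\bf irreducible} component of $Z$. This can
fail for all $F^*$ at once (section \ref{sub:lines}). Both claims reappear in
\cite[Main Theorems 3 and 4]{faster}. The second can be restored as follows.

\begin{thm}
\label{thm:irr}
Let $Y$ be an irreducible component of $Z$ with $\dim\fii_i(Y)=\dim Y$ for all
$i$, and let $U\subseteq Y$ be dense and open. Then for generic $F^*\in V$ we
have $\cH\not\equiv0$, and $\ell_\zeta$ divides $\cF_A$ for some $\zeta\in U$.
\end{thm}

Here {\bf generic} means lying in a suitable dense Zariski open set. Neither
the genericity nor the hypothesis on $Y$ can be dropped (sections
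\ref{sub:dense} and \ref{sub:lines}). If $\conv(E_i)$ is $n$-dimensional then
$\fii_i$ has finite fibers on $T$. So, writing
$\Delta:=\{0,\hat e_1,\ldots,\hat e_n\}$ and taking $U=Y\cap T$, we recover the
application that motivated \cite{tgcp}.

\begin{cor}
Given any $n\times n$ system $F$, choose sets $E_i$ with $n$-dimensional convex
hulls containing its supports. Let $A=\Delta$ and let $F^*\in V$ be generic.
Then each irreducible component of the zero set of $F$ in $T$ contains a point
$\zeta$ for which $u_0+\zeta_1u_1+\cdots+\zeta_nu_n$ divides $\cF_A$. \qed
\end{cor}

The argument in \cite{tgcp} draws on three lemmas, a separately proved
vanishing theorem, and a curve with $\cM(E)$ branches taken from a proof of
Bernstein's theorem, a proof which must then be modified to treat excess
components. We count no roots and use no intersection multiplicities. One
closure computation identifies the factors of $\cF_A$, and one application of
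Krull's theorem handles isolated roots and excess components together.

Several of the ideas have earlier sources. The dimension argument for isolated
roots goes back to Canny \cite{gcp}. Our Step 1 is a toric version of a lemma
of Pogudin \cite[Sec.\ 5]{pogudin} for the dense resultant in characteristic
$0$. That homotopy paths reach every connected component is a known principle
of numerical algebraic geometry over $\C$ \cite{ms,sw,bbhsw}, and we claim no
novelty for Stein factorization as a means of proving it. For ample line
bundles, results like Theorem \ref{thm:irr} belong to dynamic intersection
theory \cite{laz}, \cite[Ch.\ 11--12]{fulton}. Our proof of it combines the
deformation to the normal cone with a tangent space argument in the manner of
Terracini's lemma. We have not found the counterexamples below in the
literature.

The Main Theorem is proved in section \ref{sub:proof}, from Lemma
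\ref{lemma:van} and the facts listed at the start of section \ref{sec:proof}.
That proof is independent of sections \ref{sec:ex}, \ref{sec:fill} and
\ref{sub:irr}, which concern the two corrections.

\section{Examples}
\label{sec:ex}
Throughout this section $n=3$, $K=\C$ and $A=\Delta$.

\subsection{Three Lines and One Factor}
\label{sub:lines}
Let $E$ be the support of
\[ F:=\bigl(x-1,\ (x-1)(y-1),\ (y-1)(y-2)(z-1)\bigr). \]
The Newton polytopes are $[0,\hat e_1]$, $[0,\hat e_1]+[0,\hat e_2]$ and
$[0,2\hat e_2]+[0,\hat e_3]$, so $\cM(E)=1$ by multilinearity. The zero set in
$T$ consists of the three lines
\[ \{x=1,\,y=1\},\qquad\{x=1,\,y=2\},\qquad\{x=1,\,z=1\}. \]
Their closures in $X$ are irreducible components of $Z$, and $\fii$ maps these
onto three lines in $\Pro^3$ with no common point. But $\cF_A$ has degree $1$
whenever it is defined. Hence no $F^*$ yields a point on all three components.
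For example, the irreducible fill system $F^*=(1+x,1+y,1+z)$ gives the limit
root $(1,3,1)$, which lies on the third line only.

\subsection{A Degenerate Irreducible Fill}
\label{sub:fill}
A {\bf fill} of $E$ is a tuple $D$ with $D_i\subseteq E_i$ and
$\cM(D)=\cM(E)$. It is {\bf irreducible} if deleting any point lowers the mixed
volume. Let $E=D$ be the support of
\[ F^*:=\bigl((1+x)(1+z),\ (1+y)(1+z),\ (1+xyz)(z+xy)\bigr). \]
All the coefficients are $1$, and each $D_i$ is the vertex set of a
parallelogram. In particular,
\[ D_1=\{0,1\}\times\{0\}\times\{0,1\},\qquad
   D_3=\{(0,0,1),(2,2,1),(1,1,0),(1,1,2)\}. \]
Let $\wid_w(Q)$ be the difference between the maximum and the minimum of
$q\mapsto w\cdot q$ on $Q$. Since
$\cM(Q,[0,a],[0,b])=\wid_{a\times b}(Q)$, multilinearity gives
\begin{align*}
\cM(Q,D_2,D_3)&=\wid_{(1,0,1)}(Q)+\wid_{(1,0,-1)}(Q)+2\,\wid_{(1,-1,0)}(Q),\\
\cM(D_1,D_2,Q)&=\wid_{(1,0,0)}(Q)+\wid_{(0,1,0)}(Q)+\wid_{(0,0,1)}(Q).
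\end{align*}
Each point of $D_1$ is the unique maximizer or minimizer on $D_1$ for
$w=(1,0,1)$ or $w=(1,0,-1)$. Each point of $D_3$ is the unique maximizer or
minimizer on $D_3$ for $w=(1,0,0)$ or $w=(0,0,1)$. So deleting any of these
points lowers the mixed volume, and the symmetry $x\leftrightarrow y$ gives the
same for $D_2$. Thus $D$ is irreducible, and it is the only fill of $E$.

Yet $F^*$ vanishes on the curve $\{(t,t^{-1},-1)\mid t\neq0\}$, contrary to
\cite[Lemma 3]{tgcp}. Let $F\in V$ also vanish on this curve, say
\[ F:=\bigl((2+x)(1+z),\ (3+y)(1+z),\ (1+xyz)(z+5xy)\bigr). \]
Then so does every $F-sF^*$, and $\cH\equiv0$ by Lemma \ref{lemma:van} below.

\subsection{The Dense Case}
\label{sub:dense}
Let $E$ consist of all exponents of degree at most $2$, $2$ and $1$
respectively. Then $X=\Pro^3$, $\cM(E)=4$, and every $\fii_j$ is an embedding.
With $i=\sqrt{-1}$, take
\begin{align*}
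F&:=\bigl((x-i)(x-i+z+1),\ (x-i)(y-1),\ 0\bigr),\\
F^*&:=(1+x^2,\ 1+y^2,\ 1+z).
\end{align*}
Here $F^*$ comes from an irreducible fill and has four simple roots in $T$, so
$\cH\not\equiv0$ by Proposition \ref{prop:start}. The components of $Z$ are the
plane $\{x=i\}$ and the line $Y=\{y=1,\ x-i+z+1=0\}$. For $s\neq0,1$, the
system $F-sF^*$ has the roots $(i,\pm i,-1)$ and the roots given by
\[ x=i\,\frac{1+s}{1-s},\qquad (1-s)(1+y^2)=2i(y-1),\qquad z=-1. \]
As $s\to0$ we obtain four distinct limit roots, none with $y=1$. They account
for all four factors of $\cF_A$, so the line $Y$ is missed.

\section{Filling}
\label{sec:fill}
We now determine which systems can serve as $F^*$. For $G\in V$ and nonzero
$w\in\Z^n$, let $G^w$ be obtained by keeping, in the $i$th polynomial, the
terms whose exponents minimize $e\mapsto w\cdot e$ on $E_i$. Then $G$ has a
root in $X\setminus T$ if and only if some $G^w$ has a root in $T$.

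In this section only, we use Bernstein's theorem \cite{bernstein} in the
following form, which holds over any algebraically closed field when $\cM(E)>0$
\cite[Theorems VII.5 and VII.7]{mondal}. {\it A system $G\in V$ has exactly
$\cM(E)$ isolated roots in $T$, counted with multiplicity, if and only if no
$G^w$ has a root in $T$; and generic systems have this property.}

\begin{prop}
\label{prop:start}
Fix $F^*\in V$. Then $\cH\not\equiv0$ for all $F\in V$ if and only if
$\fii(Z(F^*))$ is finite. This is the case if $F^*$ has $\cM(E)$ isolated roots
in $T$, counted with multiplicity. In particular, it is the case if $F^*$ has
generic coefficients on any fill of $E$.
\end{prop}

\begin{proof}
We use Lemma \ref{lemma:van} below. If $\fii(Z(F^*))$ is infinite, then $F=F^*$
gives $\cH\equiv0$. If it is finite, then $\res(tF-F^*,g)$ is a nonzero
polynomial in $u$ for $t=0$, hence also for some $t\neq0$. The systems $tF-F^*$
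and $F-t^{-1}F^*$ have the same zero set, so $\cH(u;t^{-1})\not\equiv0$.

If $F^*$ has $\cM(E)$ isolated roots in $T$, Bernstein's theorem gives
$Z(F^*)\subset T$. Being projective and affine, $Z(F^*)$ is then finite. For
the last assertion, apply Bernstein's theorem to the fill $D$ and use
$\cM(D)=\cM(E)$.
\end{proof}

\section{Toric Geometry and the Proofs}
\label{sec:proof}
We rely on the following standard facts.

\smallskip\noindent
{\bf The resultant.} Let $c=(c_{i,e})$ be the coordinates on $V$. The complex
points $(c,u)$ for which the $n+1$ polynomials have a common root in $(\C^*)^n$
are dense in a hypersurface, defined by an irreducible $\elim\in\Z[c,u]$. The
toric resultant $\res$ is the positive power of $\pm\elim$ that is homogeneous
of degree $\cM(E)$ in $u$ \cite[Sec.\ 1 and Prop.\ 3.4]{ds}.\footnote{The
degree assertion in \cite{tgcp} presupposes this normalization. The other
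assertions do not depend on the exponent.} We read its coefficients in $K$.

\smallskip\noindent
{\bf Dimension} \cite[Thm.\ I.1.11A and Ex.\ II.3.22]{hartshorne}. In an
irreducible variety of dimension $d$, every component of the zero set of $r$
regular functions has dimension at least $d-r$ (Krull). For a morphism from
such a variety to one of dimension $m$, every component of a fiber has
dimension at least $d-m$; if $d=m$, the fiber over a generic point is finite.

\smallskip\noindent
{\bf Stein factorization} \cite[Cor.\ III.11.5]{hartshorne}. A projective
morphism of varieties factors as $\nu\circ\rho$, where $\rho$ is projective and
surjective with connected fibers, and $\nu$ is finite.

\smallskip
The next lemma is well known, and is quoted in \cite{tgcp} as the Vanishing
Theorem. We prove it for completeness.

\begin{lemma}
\label{lemma:van}
For $G\in V$, the zero set of $\res(G,g)$ in $K^A$ is
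$\bigcup_{\zeta\in Z(G)}\{\ell_\zeta=0\}$. Consequently $Z(G)$ is nonempty, and
$\res(G,g)\equiv0$ if and only if $\fii(Z(G))$ has positive dimension.
\end{lemma}

\begin{proof}
The variety $X$ and the maps $\fii_i,\fii$ are defined over $\Z$. In
$X_\Z\times\mathrm{Spec}\,\Z[c,u]$, the conditions $\zeta\in Z(G)$ and
$\ell_\zeta(u)=0$ are linear equations in disjoint sets of variables, each
locally with a unit coefficient. So they define a vector bundle over $X_\Z$,
which is irreducible, and whose part over the rational torus is dense. Its
image in $\mathrm{Spec}\,\Z[c,u]$ is closed, as $X_\Z$ is projective, and
therefore equals $\{\elim=0\}$. Base change to $K$ gives the first claim.

Since $\res(G,g)$ vanishes at $u=0$ by homogeneity, $Z(G)\neq\emptyset$.
Finally, a closed subset of projective space meets every hyperplane if and only
if it has positive dimension.
\end{proof}

Let $N:=\dim V$, and define
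\[ W:=\{(\zeta,G)\in X\times V\mid\zeta\in Z(G)\}. \]
This is a vector bundle of rank $N-n$ over $X$, so it is irreducible of
dimension $N$. The projection $\pi:W\to V$ is projective, and is surjective by
Lemma \ref{lemma:van}.

\subsection{The Proof of the Main Theorem}
\label{sub:proof}
Every coefficient of $\cH$, as a polynomial in $s$, is homogeneous of degree
$\cM(E)$ in $u$, because $\res$ is. Assertion (0) follows by setting $s=0$ and
applying Lemma \ref{lemma:van}. Let $\Lambda\subseteq Z$ be the set of limit
roots.

\medskip\noindent
{\bf Step 1: The zero set of $\cF_A$ is
$\bigcup_{\zeta\in\Lambda}\{\ell_\zeta=0\}$.}
Write $\cH=s^k\cH_0$ with $s\nmid\cH_0$, so that $\cF_A=\cH_0(u;0)$. The set
\[ J:=\{(\zeta,s,u)\mid(\zeta,s)\in C,\ \ell_\zeta(u)=0\} \]
is a vector bundle over $C$, so its part $J^\circ$ over $C^\circ$ is dense. By
Lemma \ref{lemma:van}, forgetting $\zeta$ maps $J^\circ$ onto
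$\{\cH_0=0,\ s\neq0\}$. This map is closed because $X$ is projective, so it
sends $J$ onto the closure of that set. As $s\nmid\cH_0$, the closure is
$\{\cH_0=0\}$. Now put $s=0$.

\medskip\noindent
{\bf Step 2: $\Lambda$ meets every connected component of $Z$.}
If $F^*=0$ then $\Lambda=Z$. Otherwise $L:=\{F-sF^*\mid s\in K\}$ is a line in
$V$, and we identify $C^\circ$ with $\pi^{-1}(L\setminus\{F\})$ and $C$ with
its closure in $W$. Take the Stein factorization
\[ W\xrightarrow{\ \rho\ }W'\xrightarrow{\ \nu\ }V \]
of $\pi$. Then $W'$ is irreducible, and has dimension $N$ because $\nu$ is
finite and surjective. The connected components of $\pi^{-1}(F)=Z\times\{F\}$
are the fibers $\rho^{-1}(p)$ over the finitely many points $p\in\nu^{-1}(F)$.

Fix such a $p$. Since $L$ is cut out by $N-1$ equations, $p$ lies on a
positive-dimensional irreducible component of $\nu^{-1}(L)$. Only finitely many
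points of that component lie over $F$, so $p$ is in the closure of
$\nu^{-1}(L\setminus\{F\})=\rho(C^\circ)$. This closure is $\rho(C)$, since
$\rho$ is closed. Hence $C$ meets $\rho^{-1}(p)$, as required.

\medskip
By Step 1, every $\ell_\zeta$ with $\zeta\in\Lambda$ divides the nonzero
polynomial $\cF_A$, so there are finitely many such forms up to scalars. Their
product has the same zero set as $\cF_A$, so by the Nullstellensatz $\cF_A$ has
no other irreducible factors. This proves (2) and the first half of (3). Step 2
gives the second half of (3). It also gives (1), because an isolated point is a
connected component. \qed

\subsection{The Proof of Theorem \ref{thm:irr}}
\label{sub:irr}
Since $\dim W=N$, a generic $F^*$ has a finite zero set, and then
$\cH\not\equiv0$ by the first part of Proposition \ref{prop:start}. By
assertion (2), it remains to find a limit root in $U$. Shrinking $U$, we may
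assume that it is open in $Z$ and that every $\fii_i$ has finite fibers on $U$.

Let $\Gamma$ be the closure in $X\times V\times K$ of
\[ \Gamma^\circ:=\{(\zeta,G,s)\mid s\neq0,\ \zeta\in Z(F-sG)\}
   \cong W\times K^*. \]
It is irreducible of dimension $N+1$. Its fiber $\Gamma_0$ over $s=0$ therefore
has pure dimension $N$, and
$Z\times\{0\}\subseteq\Gamma_0\subseteq Z\times V$. Choose an irreducible
component $B$ of $\Gamma_0$ meeting $U\times V$, and let $B_U$ be its dense
open subset $B\cap(U\times V)$.

Let $V_\zeta\subset V$ be the space of systems vanishing at $\zeta$. We claim
that
\begin{equation}
\label{eq:inv}
(\zeta,G)\in B,\ \ G'\in V_\zeta\quad\Longrightarrow\quad(\zeta,G+G')\in B.
\end{equation}
Indeed, consider the map $(\zeta,G,s,G')\mapsto(\zeta,G+G',s)$ on the vector
bundle over $\Gamma$ with fibers $V_\zeta$. It sends the dense part over
$\Gamma^\circ$ into $\Gamma^\circ$, so it sends the whole bundle into $\Gamma$.
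The part over $B$ thus maps onto an irreducible subset of $\Gamma_0$ containing
$B$, which must be $B$.

Let $S$ be the image of $B$ in $V$; it is closed and irreducible. Suppose
$S\neq V$. Pick $(\zeta,G)\in B_U$ with $G$ a smooth point of $S$. Since
$\dim S<N=\dim B_U$, the fiber of $B_U$ over $G$ is infinite. So it contains a
point $(\zeta',G)$ with $\fii_i(\zeta')\neq\fii_i(\zeta)$ for all $i$. In each
factor $K^{E_i}$ of $V$, the points $\zeta$ and $\zeta'$ then define distinct
hyperplanes, so $V_\zeta+V_{\zeta'}=V$. But $S$ contains both $G+V_\zeta$ and
$G+V_{\zeta'}$ by \eqref{eq:inv}. So the tangent space of $S$ at the smooth
point $G$ is all of $V$, a contradiction.

Hence $B_U$ dominates $V$. For generic $F^*$, the fiber of $\Gamma_0$ over
$F^*$ is therefore finite and contains a point $(\zeta,F^*)$ with $\zeta\in U$.
The fiber of $\Gamma$ over $F^*$ has a positive-dimensional component through
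$(\zeta,F^*,0)$, and only finitely many points of that component have $s=0$.
Thus $\zeta$ is a limit root. \qed

\end{document}
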